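\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A first order Euler scheme in non-smooth domains]{A first order Euler scheme for diffusions killed on leaving a non-smooth domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly elliptic diffusion in $\R^d$, killed when it leaves a domain $D$. The Euler scheme with $N$ steps approximates its law at rate $N^{-1/2}$, and the known ways of recovering the rate $N^{-1}$ need $d=1$ or a smooth boundary. We prove that moving the boundary inwards by $0.5826\ldots$ standard deviations of a step gives the rate $N^{-1}$ in total variation for every bounded convex domain, for every convex polyhedron, and more generally for Lipschitz domains described by a semiconcave distance function. The payoff may be discontinuous and need not vanish on the boundary. There is no logarithmic loss, and for polytopes the constant does not depend on the number of faces. The rate is optimal, and the theorem fails at a single re-entrant corner. The proof compares a Doob transform of the diffusion with a Doob transform of the scheme.
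\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be the solution in $\R^d$ of
\[
X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds,
\]
let $D$ be an open set containing $x$, and put $\zeta:=\inf\{t\ge0:X_t\notin D\}$. We wish to compute $\E[g(X_T)\chf_{[T<\zeta]}]$. This quantity solves a Cauchy--Dirichlet problem, and it is the price of a knock-out option on several assets. In the latter application $D$ usually has corners: one or two barriers for each asset give an orthant or a box, and barriers on several baskets give a polyhedron. Moreover, $g$ seldom vanishes on $\partial D$.

The simplest method runs the Euler scheme with step $h=T/N$,
\begin{equation}\label{e:euler}
\bar X_{t_{n+1}}=\bar X_{t_n}+\sigma(\bar X_{t_n})(W_{t_{n+1}}-W_{t_n})+b(\bar X_{t_n})h,\qquad t_n=nh,\quad \bar X_0=x,
\end{equation}
and kills it at the first grid point outside $D$. Without killing, the error is $O(h)$ for all bounded measurable $g$ (Bally and Talay \cite{BT}). With killing it is of exact order $\sqrt h$ (Gobet \cite{G00}, Gobet and Menozzi \cite{GM04}).

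Several remedies are known. Gobet \cite{G01} adds a Brownian bridge test against a tangent half-space and obtains order one in smooth domains, under support or compatibility conditions on $g$. \c{C}etin and Hok \cite{CH} remove the boundary by a recurrent transformation, which is a Doob transform built from a concave function. They prove order one for a drift-implicit scheme when $d=1$ and leave higher dimensions open. The cheapest remedy is to keep \eqref{e:euler} and move the boundary inwards by $c_0$ standard deviations of the normal component of a step, where $c_0=0.5826\ldots$. It goes back to Siegmund \cite{S} and to Broadie, Glasserman and Kou \cite{BGK}. Gobet and Menozzi \cite{GM10} proved that it gives an error $o(\sqrt h)$ for general diffusions in smooth domains, and Bernal and Acebr\'on \cite{BA} observed order one numerically. For $d=1$ the term of order $h$ is studied in \cite{HS} and in the recent preprint \cite{Man}. The closest work on corners that we know of is by Menozzi \cite{Me}, who obtains the leading error term and the corresponding correction for Brownian motion in a cone.

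Our main result is Theorem \ref{t:main}. If $\bar\zeta$ is the killing time of the shifted scheme, then
\[
\sup_{|g|\le1}\Big|\E[g(\bar X_T)\chf_{[T<\bar\zeta]}]-\E[g(X_T)\chf_{[T<\zeta]}]\Big|\le\frac CN
\]
in any dimension and for all smooth uniformly elliptic coefficients. The domain can be any bounded convex set, any convex polyhedron, or a transversal intersection of smooth domains. For a polyhedron $\{\ell_i>0\text{ for all }i\}$ the rule is to kill the scheme as soon as $\ell_i\le c_0\sqrt h\,|\sigma^\top\nabla\ell_i|$ for some $i$. Nothing special has to be done at edges or vertices. Payoffs of exponential growth are also covered.

The usual route to order one is a Taylor expansion of the value function at the boundary. It is not available here. In a planar wedge of angle $\theta$ the value function behaves like $r^{\pi/\theta}$, so its second derivatives are unbounded once $\theta>\pi/2$, and the singular points of a convex boundary can be dense. Only three facts survive: solutions are Lipschitz, their Hessians are square integrable, and the curvature of $\partial D$ is a finite measure.

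We show that these facts suffice. The concave Doob transform of \cite{CH} is used as a tool of proof, not as an algorithm. We transform the diffusion by the distance $\rho$ to the boundary, and the scheme by $\sqrt h\,H(\rho/\sqrt h)$, where $H$ is the renewal function of the Gaussian random walk. This is the boundary layer profile of \cite{S,HS}. The Dirichlet forms of the two transforms differ by a curvature term and by a \emph{product} of two increments, and both are $O(h)$. Two devices from finite element theory, Aubin--Nitsche duality and Wheeler's elliptic projection (see \cite{Th}), turn this into the total variation bound.

Section \ref{s:prelim} gives the assumptions and the scheme. Section \ref{s:layer} contains the estimates near the boundary, and Section \ref{s:weak} proves the main theorem. Section \ref{s:sharp} shows that it is sharp, and Section \ref{s:concl} concludes. One longer proof is placed in the Appendix.

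\section{Preliminaries}\label{s:prelim}
We fix $T$ and $x$ and write $\eps:=\sqrt h$.

\begin{assumption}\label{a:coef}
The functions $b$ and $\sigma$ are bounded together with their derivatives of all orders, and $a:=\sigma\sigma^\top$ is uniformly positive definite.
\end{assumption}

The domain is described by a function $\rho$ which, near $\partial D$, measures the distance to the boundary in units of the local volatility.

\begin{assumption}\label{a:dom}
$x\in D=\{\rho>0\}$, where $\rho:\R^d\to\R$ satisfies the following for some $K\ge1$.
\begin{enumerate}
\item $|\rho|\le K$, $\rho$ is $K$-Lipschitz, and $y\mapsto\rho(y)-K|y|^2$ is concave.
\item If $|\rho(y)|\le1/K$, there is a unit vector $e$ with $\partial_e\rho\ge1/K$ a.e. on the ball $B(y,1/K)$.
\item $\big||\sigma^\top\nabla\rho|^2-1\big|\le K(|\rho|+\eps)$ a.e.
\end{enumerate}
The function $\rho$ may depend on $h$, but $K$ may not.
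\end{assumption}

The \emph{shifted scheme} is \eqref{e:euler} killed at
\begin{equation}\label{e:kill}
\bar\zeta:=\min\{t_n:\bar X_{t_n}\notin D_h\},\qquad D_h:=\{\rho>c_0\eps\}.
\end{equation}
Here $-\sqrt{2\pi}\,c_0$ is the value of Riemann's zeta function at $1/2$.

\begin{proposition}\label{p:ex}
Let $D\neq\emptyset$ be the interior of $\bigcap_i\{\ell_i>0\}$, where the $\ell_i$ are affine and $|\nabla\ell_i|=1$. Let $\vartheta$ be smooth and non-decreasing, with $\vartheta(s)=s$ on $[-1,1]$ and $\vartheta'=0$ outside $[-2,2]$. If $D$ is bounded or the family is finite, then
\[
\rho:=\inf_i\vartheta\big(\ell_i/|\sigma^\top\nabla\ell_i|\big)
\]
satisfies Assumption \ref{a:dom}. For bounded $D$, the constant $K$ depends on $D$ only through its inradius and diameter.
\end{proposition}
\begin{proof}
The functions under the infimum are bounded in $C^2$, which gives (1). Suppose that $\rho$ is differentiable at $y$ and $|\rho(y)|<1$. Then $\nabla\rho(y)$ is the limit of their gradients along a minimising sequence, and these equal $\nabla\ell_i/|\sigma^\top\nabla\ell_i|+O(|\rho(y)|)$ in the limit. This gives (3).

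Let $B(y_0,r)\subset D$, so that $\ell_i(y_0)\ge r$ for all $i$. If $|\rho(y)|$ is small, only the indices in $I(y):=\{i:|\ell_i(y)|\le r/2\}$ matter near $y$. They satisfy $\nabla\ell_i\cdot(y_0-y)\ge r/2$. If $D$ is bounded, the midpoint of $y$ and $y_0$ lies in $D$, so $|y_0-y|\le2\operatorname{diam}D$, and (2) holds with $e$ parallel to $y_0-y$. If the family is finite, only finitely many sets $I(y)$ occur, and we fix one such $e$ for each of them.
\end{proof}

Similarly, let $D$ be the intersection of finitely many smooth bounded domains with signed distances $F_i$. One takes $\rho=\min_i\rho_i$, where $\rho_i$ is smooth, equals $F_i/|\sigma^\top\nabla F_i|$ near $\{F_i=0\}$, and elsewhere has the sign of $F_i$ and stays away from zero. By compactness, Assumption \ref{a:dom} holds if at each zero of $\rho$ the gradients of the vanishing $F_i$ lie in an open half-space. For a single domain, \eqref{e:kill} is the rule of \cite{GM10}.

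\subsection*{Notation} Assumptions \ref{a:coef} and \ref{a:dom} are in force until Section \ref{s:sharp}, and $h$ is small. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $h$, and depend on $\rho$ only through $K$. Put
\[
\varpi(y):=e^{-\sqrt{1+|y-x|^2}},\qquad \Gamma(y):=\eps^{-d}e^{-c|y|^2/h},\qquad \Lambda(y):=e^{-c|\rho(y)|/\eps}.
\]
The constant $c>0$ may decrease from one occurrence to the next. With this convention,
\[
|y|\Gamma(y)\lesssim\eps\Gamma(y),\qquad|\rho|\Lambda\lesssim\eps\Lambda,\qquad\Gamma(y-y')(\varpi\Lambda)(y')\lesssim\Gamma(y-y')(\varpi\Lambda)(y).
\]
We use these bounds without comment. Functions on $D$ or $D_h$ are extended by zero, and $\ip\cdot\cdot$ is the scalar product of $L^2(\R^d)$. The discrete energy norm is
\[
\|\psi\|_h^2:=\|\psi\|_2^2+\frac1h\int_{|z|\le1}\|\psi(\cdot+\eps z)-\psi\|_2^2\,dz .
\]
Its Fourier multiplier is comparable to $1+\min(|k|^2,1/h)$. Hence
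\begin{equation}\label{e:transl}
\|\psi(\cdot+\xi)-\psi\|_2\lesssim(\eps+|\xi|)\|\psi\|_h,\qquad\xi\in\R^d.
\end{equation}

\subsection*{The renewal function} For $s>c_0$, let $O(s)$ be the mean overshoot below $c_0$ of the standard Gaussian random walk started at $s$. It is known that $O(s)\to c_0$ as $s\to\infty$ \cite{S}. The convergence is exponentially fast, because the ladder heights have a density and exponential moments \cite[Section VII.2]{As}. Define $H(s):=s-c_0+O(s)$ for $s>c_0$ and $H(s):=0$ otherwise. Let $Z$ be standard normal and $H_\tau(s):=\E H(s+\sqrt\tau Z)$. Conditioning on the first step gives
\begin{equation}\label{e:H}
H_1(s)=H(s)\quad(s>c_0),\qquad|H(s)-s^+|\lesssim e^{-c|s|}.
\end{equation}
Differentiating the first identity shows that $H'=1+O(e^{-cs})$ on $(c_0,\infty)$. Since $H$ has a single jump, at $c_0$, we obtain for $0<\tau\le1$
\begin{equation}\label{e:Htau}
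|H_\tau'(s)-1|\lesssim\frac{e^{-cs^+}}{\sqrt\tau},\qquad|H_\tau''(s)|\lesssim\frac{e^{-c(s-c_0)^2/\tau}}{\tau}+\frac{e^{-c|s|}}{\sqrt\tau}.
\end{equation}
The discrete counterpart of $\rho$ is
\[
\rho_h:=\eps H(\rho/\eps).
\]
It vanishes outside $D_h$, and $|\rho_h-\rho^+|\lesssim\eps\Lambda$.

\subsection*{Kernels} Let $L$ be the generator of $X$ and let $L_0:=\frac12\dv(a\nabla\,\cdot)$. Denote by $S_t$ the symmetric transition kernel of $L_0$ on $\R^d$, and by $S^D_t$ the one killed outside $D$. We omit the subscript when $t=h$. For $t\le h$ and $y\in D$,
\begin{equation}\label{e:SD}
0\le S_t(y,y')-S_t^D(y,y')\lesssim t^{-d/2}e^{-c|y-y'|^2/t}\Lambda(y)\Lambda(y').
\end{equation}
Indeed, the difference is at most $S_t(y,y')$. By the strong Markov property it is also at most $\sup\{S_r(z,y'):r\le t,\ z\in\partial D\}$. We use the second bound when $\rho(y')^2\ge t$, and combine the two with the Gaussian upper estimate.

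Call a family of non-negative kernels $R=R_h$ \emph{regular} if
\begin{equation}\label{e:reg}
R(y,y+\eps z)=\eps^{-d}\Big(\sum_{j=0}^3\eps^jk_j(y,z)+O(\eps^4e^{-c|z|^2})\Big).
\end{equation}
Here $k_0(y,\cdot)$ is the centred Gaussian density with covariance $a(y)$, each derivative of each $k_j$ is $O(e^{-c|z|^2})$, and $k_j(y,-z)=(-1)^jk_j(y,z)$. Taylor's formula and parity give
\begin{equation}\label{e:cons}
R\phi=\phi+h\cL\phi+O(h^2\varpi^m),\qquad\cL=L_0+\cB,\quad\cB=\beta\cdot\nabla+\gamma,
\end{equation}
whenever $\phi$ and its first four derivatives are $O(\varpi^m)$, $m\in\R$. The coefficients $\beta,\gamma$ are smooth with bounded derivatives, and we call $\cL$ the generator of $R$. Taylor's formula also shows that the transpose $R^*$ and the conjugates $\varpi^{-m}R\,\varpi^m$ are regular. Their generators are $\cL^*$ and $\varpi^{-m}\cL\,\varpi^m$.

The Euler kernel $Q(y,y+\eps z)=\eps^{-d}k_0(y,z-\eps b(y))$ is regular with generator $L$. The kernel $S$ is regular with generator $L_0$; this is the classical small-time expansion. To see it, note that $\eps^dS(y,y+\eps z)$ is the transition density at time one, from $0$ to $z$, for the matrix $a(y+\eps\,\cdot)$. Duhamel's formula and the Gaussian bounds on derivatives \cite[Chapter 9]{F} allow us to differentiate it in $\eps\in[-1,1]$. Its invariance under $(\eps,z)\mapsto(-\eps,-z)$ gives the parity.

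Finally, let $p^0_t$ and $\bar p^0_n$ be the densities of $X_t$ and $\bar X_{t_n}$ without killing. We shall use the following theorem of Gobet and Labart \cite{GL}: under Assumption \ref{a:coef},
\begin{equation}\label{e:GL}
|\bar p_n^0(y)-p^0_{t_n}(y)|\lesssim h\,t_n^{-(d+1)/2}e^{-c|y-x|^2/t_n},\qquad1\le n\le N.
\end{equation}

\section{Estimates in the boundary layer}\label{s:layer}
By semiconcavity, $\nabla^2\rho$ is a matrix-valued measure. The first lemma says that it charges a thin layer no more than Lebesgue measure does.

\begin{lemma}\label{l:geom}
\begin{enumerate}
\item For $F\ge0$ we have $\int_{|\rho|<1/K}\varpi F(\rho)\,dy\lesssim\int_\R F$. For every unit ball $B$ and $s\ge\eps$,
\[
|B\cap\{|\rho|<s\}|+|\nabla^2\rho|(B\cap\{|\rho|<s\})\lesssim s .
\]
Consequently $\int\varpi\Lambda\,dy+\int\varpi\Lambda\,d|\nabla^2\rho|\lesssim\eps$.
\item If $\psi\in L^2(D)$, then $\int\Lambda\psi^2\lesssim h\|\psi\|_h^2$.
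\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cover $\{|\rho|\le1/K\}$ by balls of radius $1/(2K)$ centred in this set, with bounded overlap. On each doubled ball, $\partial_e\rho\ge1/K$ for some $e$. Integration along lines parallel to $e$ gives the bounds for Lebesgue measure.

For the Hessian we use a Rellich-type identity. Let $\varphi$ be the mollification of $\rho$ at scale $\delta$, and put $n_\delta:=|\sigma^\top\nabla\varphi|^2-1$. Since $\nabla^2\varphi\le2KI$, we have $|\nabla^2\varphi|\lesssim C-\dv(a\nabla\varphi)$. Integrating this against a cut-off proves the claim when $s$ is bounded below.

For small $s$, let $\eta$ be a cut-off that equals one on a ball of the cover and is supported in the doubled ball. Let $F$ be a cut-off that equals one on $[-2s,2s]$, is supported in $[-3s,3s]$, and has $|F'|\lesssim1/s$. Note that $a\nabla\varphi\cdot\nabla\partial_e\varphi=\frac12\partial_en_\delta+O(1)$. Two integrations by parts therefore give, for small $\delta$,
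\[
-\int\eta F(\varphi)\,\partial_e\varphi\,\dv(a\nabla\varphi)=\int\eta F'(\varphi)\,\partial_e\varphi\,\big(1+\tfrac12n_\delta\big)+O(s).
\]
We have $\int\eta F'(\varphi)\partial_e\varphi=-\int F(\varphi)\partial_e\eta=O(s)$. As $\delta\to0$, $n_\delta$ converges boundedly and a.e. to a function which is $O(s)$ on $\{|\rho|\le3s\}$, by Assumption \ref{a:dom}(3). The right side is thus $O(s)$ in the limit. Since $\partial_e\varphi\ge1/K$ on the support of $\eta$, the claim follows from the lower semicontinuity of total variation. Summing over $s=j\eps$ and over unit balls gives the last assertion.

(2) After replacing $1/K$ by $1/(2K)$ as the lower bound for $\partial_e\rho$, we may choose $e$ from a fixed finite set. If $s\ge\eps$ is small and $0<\rho(y)<s$, one of the finitely many points $y-2Kse$ lies outside $D$, where $\psi$ vanishes. By \eqref{e:transl}, $\int_{\rho<s}\psi^2\lesssim s^2\|\psi\|_h^2$. This is trivial for $s$ bounded below. Now sum over $s=j\eps$.
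\end{proof}

The next result contains all the regularity that we need. Its proof is in the Appendix.

\begin{theorem}\label{t:reg}
Let $\cL$ be as in \eqref{e:cons}, let $\lambda$ be large and let $|f|\le\varpi$. Let $u\in H^1_0(D)$ solve $(\lambda-\cL)u=f$, and put $v:=u/\rho$ on $D$. Then $|v|+|\nabla u|\lesssim\varpi$, the Hessian of $u$ on $\R^d$ is a measure of mass $O(1)$, and
\begin{equation}\label{e:dv}
\iint_{D\times D}\Gamma(y-y')\Lambda(y)\,|v(y)-v(y')|^2\,dy\,dy'\lesssim h .
\end{equation}
\end{theorem}

For a half-space and constant $a$, the function $\rho$ is harmonic for $S^D$ and $\rho_h$ is harmonic for $S$ killed outside $D_h$. In general the defects are
\[
d_0:=\rho-S^D\rho\quad\text{on }D,\qquad d_1:=\rho_h-S\rho_h-d_0\quad\text{on }D_h .
\]

\begin{lemma}\label{l:defect}
We have $|d_1|\lesssim\eps\Lambda$, $\ \int_D\varpi\Lambda|d_0|\lesssim\eps^3$ and $\int_{D_h}\varpi\rho\,|d_1|\lesssim\eps^4$.
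\end{lemma}
\begin{proof}
The first bound follows from \eqref{e:SD} and $d_1=(I-S)(\rho_h-\rho^+)-(S-S^D)\rho^+$.

Keep the notation $\varphi,n_\delta$ of the previous proof, with $\delta\le\eps$. Lemma \ref{l:geom} gives $\int\varpi\Lambda|L_0\varphi|\lesssim\eps$. As $\varphi=O(\delta)$ on $\partial D$, Dynkin's formula yields
\[
S^D\varphi-\varphi=\int_0^hS^D_tL_0\varphi\,dt+O(\delta)\quad\text{on }D.
\]
We integrate against $\varpi\Lambda$ and let $\delta\to0$. By Fatou's lemma this proves the second bound.

For the third, put $\tau:=1-t/h$ and apply It\^o's formula to $\eps H_\tau(\varphi/\eps)$ along the diffusion generated by $L_0$. Since $\partial_\tau H_\tau=\frac12H''_\tau$,
\[
S\big[\eps H(\varphi/\eps)\big]-\eps H_1(\varphi/\eps)=\int_0^hS_t\Big[H_\tau'(\varphi/\eps)L_0\varphi+\frac{n_\delta}{2\eps}H''_\tau(\varphi/\eps)\Big]dt .
\]
On $D_h$ we have $\eps H_1(\rho/\eps)=\rho_h$ by \eqref{e:H}, and the level set $\{\rho=c_0\eps\}$ is Lebesgue null. Hence $-d_1$ is the pointwise limit, as $\delta\to0$, of
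\[
\int_0^h\Big\{S_t\big[(H'_\tau(\varphi/\eps)-1)L_0\varphi\big]+(S_t-S^D_t)L_0\varphi+S_t\Big[\frac{n_\delta}{2\eps}H_\tau''(\varphi/\eps)\Big]\Big\}dt .
\]
We integrate absolute values against $\varpi\rho^+$. The kernel $S_t$ is symmetric, and for $t\le h$
\[
S_t(\varpi\rho^+)\lesssim\varpi\,(\eps+\rho^+)\,e^{-c\rho^-/\eps}.
\]
By \eqref{e:Htau} and \eqref{e:SD}, the first two terms contribute at most a constant times
\[
\int_0^h\tau^{-1/2}dt\ \eps\int\varpi\Lambda|L_0\varphi|\lesssim\eps^4 .
\]
The first bound in Lemma \ref{l:geom}(1) holds for $\varphi$ as well, near its zero set, so dominated convergence applies to the third term. By Assumption \ref{a:dom}(3), \eqref{e:Htau} and Lemma \ref{l:geom}(1), its contribution in the limit is at most a constant times
\[
\frac1\eps\int_0^h\!\!\int\varpi\,(\eps+|\rho|)^2\,|H''_\tau(\rho/\eps)|\,dy\,dt\lesssim\frac1\eps\int_0^h\eps^3\tau^{-1/2}dt\lesssim\eps^4 .\qedhere
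\]
\end{proof}

For the rest of this section, fix a regular kernel $R$ with generator $\cL$, a large $\lambda$, and functions $f,f^*$ bounded in absolute value by $\varpi$. Let $u=\rho v$ and $u^*=\rho v^*$ be the solutions in $H_0^1(D)$ of $(\lambda-\cL)u=f$ and $(\lambda-\cL^*)u^*=f^*$. Their discrete counterparts are
\[
w:=\rho_hv,\qquad w^*:=\rho_hv^* .
\]
Both vanish outside $D_h$. By Theorem \ref{t:reg} and Lemma \ref{l:geom},
\begin{equation}\label{e:wu}
|w-u|\lesssim\eps\varpi\Lambda,\qquad\|w-u\|_1\lesssim h,\qquad\|w-u\|_2\lesssim\eps^{3/2},
\end{equation}
and likewise for $w^*-u^*$. The letter $\psi$ denotes an arbitrary element of $L^2(D_h)$.

The following comparison of the two Doob transforms is the key step.

\begin{lemma}\label{l:key}
We have
\begin{align}
|\ip{(w-Sw)-(u-S^Du)}{\psi}|&\lesssim\eps^3\|\psi\|_h,\label{e:key1}\\
|\ip{w-Sw}{w^*}-\ip{u-S^Du}{u^*}|&\lesssim\eps^4.\label{e:key2}
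\end{align}
\end{lemma}
\begin{proof}
For $y,y'\in D$ let $M(y,y'):=S(y,y')\rho_h(y')-S^D(y,y')\rho(y')$. By \eqref{e:SD}, $|M|\lesssim\eps\Gamma(y-y')\Lambda(y)$. On $D_h$,
\[
(w-Sw)(y)-(u-S^Du)(y)=v(y)d_1(y)+\int_DM(y,y')\big(v(y)-v(y')\big)dy' .
\]
Lemma \ref{l:defect} gives $\int_{D_h}v^2d_1^2/\Lambda\lesssim\eps\int_{D_h}\varpi|d_1|\lesssim\eps^4$, where we used $\rho>c_0\eps$ on $D_h$. By the Cauchy--Schwarz inequality and \eqref{e:dv}, both terms, paired with $\psi$, are $O(\eps^2)(\int\Lambda\psi^2)^{1/2}$. Lemma \ref{l:geom}(2) now yields \eqref{e:key1}.

Next consider the kernel
\[
\tilde M(y,y'):=\rho_h(y)S(y,y')\rho_h(y')-\rho(y)S^D(y,y')\rho(y').
\]
It is symmetric. It equals $\rho_h(y)M(y,y')+(\rho_h-\rho)(y)S^D(y,y')\rho(y')$, so $|\tilde M|\lesssim h\Gamma(y-y')\Lambda(y)$. By symmetry, the difference in \eqref{e:key2} is exactly
\begin{multline*}
\int_Dvv^*\big[\rho_h(\rho_h-S\rho_h)-\rho\,d_0\big]\\
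+\frac12\iint_{D\times D}\tilde M(y,y')\big(v(y)-v(y')\big)\big(v^*(y)-v^*(y')\big)\,dy\,dy' .
\end{multline*}
The square bracket equals $\rho_hd_1+(\rho_h-\rho)d_0$, and $\rho_h\lesssim\rho$ on $D$. The first integral is therefore $O(\eps^4)$ by Lemma \ref{l:defect}. The second is $O(h^2)$ by \eqref{e:dv}, applied to $v$ and to $v^*$.
\end{proof}

It remains to pass from the symmetric kernel $S$ to $R$.

\begin{lemma}\label{l:free}
Let $B:=(R-S)/h$. Then
\[
|\ip{Bw-\cB u}{\psi}|\lesssim\eps\|\psi\|_h,\qquad|\ip{Bw-\cB u}{w^*}|\lesssim h .
\]
\end{lemma}
\begin{proof}
By \eqref{e:reg}, $B(y,y+\eps z)=\eps^{-d}(\eps^{-1}k(y,z)+O(e^{-c|z|^2}))$, where $k$ is odd in $z$. As in \eqref{e:cons},
\[
\int B(y,y')\,dy'=\gamma(y)+O(h),\qquad\int B(y,y')(y'-y)\,dy'=\beta(y)+O(h).
\]
Put $J(y,\xi):=u(y+\xi)-u(y)-\xi\cdot\nabla u(y)$. Then
\begin{equation}\label{e:B}
(Bu-\cB u)(y)=\frac1\eps\int k(y,z)J(y,\eps z)\,dz+O\Big(\int e^{-c|z|^2}|J(y,\eps z)|\,dz+h\varpi(y)\Big).
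\end{equation}
By Theorem \ref{t:reg}, $J(\cdot,\xi)$ is $O(|\xi|)$ in $L^2$ and in $L^\infty$, and $O(|\xi|^2)$ in $L^1$. So \eqref{e:B} is bounded, and its last term is $O(\eps)$ in $L^2$ and $O(h)$ in $L^1$.

Since $k$ is odd, the first term on the right of \eqref{e:B} equals
\[
\frac12\int\!\!\int_0^1k(y,z)\,z\cdot\big(\nabla u(y+t\eps z)+\nabla u(y-t\eps z)-2\nabla u(y)\big)\,dt\,dz .
\]
Write $\delta_\xi\phi:=\phi(\cdot+\xi)-\phi$. The pairing of this expression with a function $\phi$ is
\[
-\frac12\int\!\!\int_0^1\ip{z\cdot\delta_{t\eps z}\nabla u}{\delta_{t\eps z}\big(k(\cdot,z)\phi\big)}\,dt\,dz .
\]
For $\phi=\psi$ this is $O(\eps\|\psi\|_h)$, by $\|\nabla u\|_2\lesssim1$ and \eqref{e:transl}. For $\phi=u^*$ it is $O(h)$, because $\|\delta_\xi\nabla u\|_1\lesssim|\xi|$ and $u^*$ is bounded and Lipschitz. This proves the lemma with $u,u^*$ in place of $w,w^*$.

As $Bu-\cB u$ is bounded, \eqref{e:wu} allows us to replace $u^*$ by $w^*$. Finally, $|B(w-u)|\lesssim\varpi\Lambda$. By Lemma \ref{l:geom}, $\int\varpi\Lambda|\psi|\lesssim\eps^{3/2}\|\psi\|_h$ and $\int\varpi\Lambda|w^*|\lesssim h$.
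\end{proof}

\section{Weak convergence of the shifted scheme}\label{s:weak}
We first compare resolvents. For a regular kernel $R$ define, on $L^2(D_h)$,
\[
A\psi:=\lambda\psi+h^{-1}(\psi-\chf_{D_h}R\psi).
\]
We have the identity
\[
2\ip{\psi-R\psi}{\psi}=\iint R(y,y')(\psi(y)-\psi(y'))^2\,dy\,dy'+\int(2-R1-R^*1)\psi^2 .
\]
Here $R1$ and $R^*1$ are $1+O(h)$, and $R(y,y')\gtrsim\eps^{-d}$ for $|y-y'|\le\eps$. So for large $\lambda$, independent of $h$,
\begin{equation}\label{e:coer}
\ip{A\psi}{\psi}\gtrsim\|\psi\|_h^2 .
\end{equation}
In particular $A$ is invertible. We write $A^{-1}f$ for $A^{-1}(\chf_{D_h}f)$, and $|\phi|_m:=\int\varpi^{-m}|\phi|$.

\begin{proposition}\label{p:res}
Let $m\ge0$, let $\lambda$ be large, and let $|f|\le\varpi^{m+2}$. If $u\in H_0^1(D)$ solves $(\lambda-\cL)u=f$, then $|A^{-1}f-u|_m\lesssim h$.
\end{proposition}
\begin{proof}
It suffices to show, for every regular kernel, that
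\begin{equation}\label{e:bil}
|\ip{A^{-1}f-u}{f^*}|\lesssim h\qquad\text{whenever }|f|,|f^*|\le\varpi .
\end{equation}
Indeed, the proposition follows by applying \eqref{e:bil} to the kernel $\varpi^{-m-1}R\,\varpi^{m+1}$ and the function $\varpi^{-m-1}f$, with $f^*$ equal to $\varpi$ times the sign of the error.

Use the notation of Section \ref{s:layer}. On $D_h$ define the residuals $r:=Aw-f$ and $r^*:=A^*w^*-f^*$. Then
\begin{equation}\label{e:AN}
\ip{A^{-1}f-u}{f^*}=\ip{w-u}{f^*}-\ip r{w^*}+\ip{A^{-1}r}{r^*}.
\end{equation}
The first term is $O(h)$ by \eqref{e:wu}. Let $F:=-L_0u=f-\lambda u+\cB u$ on $D$. Then $|F|\lesssim\varpi$ and $u-S^Du=\int_0^hS^D_tF\,dt$.

By Lemmas \ref{l:key} and \ref{l:free} and by \eqref{e:wu},
\begin{align*}
\ip r{w^*}&=\lambda\ip w{w^*}+h^{-1}\ip{w-Sw}{w^*}-\ip{Bw}{w^*}-\ip f{w^*}\\
&=h^{-1}\ip{u-S^Du}{u^*}-\ip F{u^*}+O(h)\\
&=\frac1h\int_0^h\ip F{S^D_tu^*-u^*}\,dt+O(h).
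\end{align*}
Since $\|S_t^Du^*-u^*\|_2\le t\|L_0u^*\|_{L^2(D)}\lesssim t$, the second term in \eqref{e:AN} is $O(h)$.

For the third term, write on $D_h$
\[
r=\lambda(w-u)+\frac{(w-Sw)-(u-S^Du)}h-(Bw-\cB u)+\frac1h\int_0^h(S_t^DF-F)\,dt .
\]
For $t\le h$, the Gaussian bound and \eqref{e:transl} give $\|S_t\psi-\psi\|_2\lesssim\eps\|\psi\|_h$. Also, \eqref{e:SD} and Lemma \ref{l:geom}(2) give $\|(S_t-S^D_t)\psi\|_{L^2(D)}\lesssim\eps\|\psi\|_h$. Together with \eqref{e:wu}, \eqref{e:key1} and Lemma \ref{l:free}, this shows that
\[
|\ip r\psi|\lesssim\eps\|\psi\|_h .
\]
The same argument for the regular kernel $R^*$ gives $|\ip{r^*}\psi|\lesssim\eps\|\psi\|_h$. Taking $\psi=A^{-1}r$ in \eqref{e:coer}, we get $\|A^{-1}r\|_h\lesssim\eps$. Hence $|\ip{A^{-1}r}{r^*}|\lesssim\eps^2=h$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that Assumptions \ref{a:coef} and \ref{a:dom} hold, and let $m\ge0$. For every $N\ge1$, every $1\le n\le N$ and every measurable $g$ with $|g(y)|\le e^{m|y-x|}$,
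\[
\Big|\E\big[g(\bar X_{t_n})\chf_{[t_n<\bar\zeta]}\big]-\E\big[g(X_{t_n})\chf_{[t_n<\zeta]}\big]\Big|\le\frac{C}{N\sqrt{t_n}} .
\]
The constant $C$ depends only on $d$, $T$, $m$, $b$, $\sigma$, $K$ and a lower bound for $\rho(x)$. In particular, the error at time $T$ is $O(1/N)$ in total variation.
\end{theorem}
\begin{proof}
Both expectations are bounded, so we may assume that $h$ is small. In this proof constants may depend on the lower bound for $\rho(x)$. Let $p_t$ be the density of the killed diffusion and $\bar p_n$ that of the killed scheme. Thus $\bar p_0=\delta_x$ and $\bar p_{n+1}=\chf_{D_h}Q^*\bar p_n$. We use Proposition \ref{p:res} with $R=Q^*$ and $\cL=L^*$.

\emph{Step 1: removing the initial singularity.} Take a smooth cut-off $\chi$ that equals one near $x$ and is supported in $\{\rho>\rho(x)/2\}\subset D_h$. Put
\[
q_t:=p_t-\chi p^0_t,\qquad\bar q_n:=\bar p_n-\chi\bar p^0_n .
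\]
Then $q_0=0$ and $\partial_tq=L^*q+\Phi$, with Dirichlet boundary condition, where $\Phi_t:=L^*(\chi p_t^0)-\chi L^*p^0_t$. The function $\Phi$ is smooth, is supported in a compact set not containing $x$, and vanishes to infinite order at $t=0$. By Duhamel's formula and the Gaussian upper bound, $q_t\in H_0^1(D)$ and $|\partial_t^kq_t|\lesssim\varpi^{m+2}$ on $[0,T]$ for each $k$. Similarly, $\bar q_0=0$ and
\[
\bar q_{n+1}=\chf_{D_h}\big(Q^*\bar q_n+\mathcal C\bar p^0_n\big),\qquad\mathcal C\mu:=Q^*(\chi\mu)-\chi Q^*\mu .
\]

\emph{Step 2: elliptic projection.} Let $f_t:=(\lambda-L^*)q_t=\lambda q_t-\partial_tq_t+\Phi_t$ and $\hat q_t:=A^{-1}f_t$, so that $\hat q_0=0$. Proposition \ref{p:res}, applied to $f_t$ and to $\partial_tf_t$, gives
\begin{equation}\label{e:ritz}
|\hat q_t-q_t|_m+|\partial_t(\hat q_t-q_t)|_m\lesssim h .
\end{equation}
By the definition of $A$, on $D_h$ we have $Q^*\hat q_t+h\Phi_t=\hat q_t+h\partial_tq_t+h\lambda(\hat q_t-q_t)$. Therefore
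\[
\big|\hat q_{t+h}-\chf_{D_h}(Q^*\hat q_t+h\Phi_t)\big|_m\lesssim h^2 .
\]
Set $g_n:=\chf_{D_h}g$ and $g_j:=\chf_{D_h}Qg_{j+1}$ for $j<n$. By \eqref{e:cons}, $Q\varpi^{-m}\le(1+Ch)\varpi^{-m}$, so $|g_j|\lesssim\varpi^{-m}$. Telescoping yields
\begin{equation}\label{e:tel}
\ip{\bar q_n-\hat q_{t_n}}{g}=\sum_{j=0}^{n-1}\ip{\mathcal C\bar p^0_j-h\Phi_{t_j}}{g_{j+1}}+O(h).
\end{equation}

\emph{Step 3: the commutator.} Take a second cut-off $\chi_1$ that equals one near $x$ and is supported in the interior of $\{\chi=1\}$. On the support of $\chi_1$, the kernel of $\mathcal C$ involves only jumps of size bounded below. Hence $|\mathcal C(\chi_1\bar p^0_j)|_m\lesssim h^2$.

The function $(1-\chi_1)p^0_t$ and its derivatives are $O(\varpi^{m+1})$, uniformly in $t\le T$. So \eqref{e:cons} gives $|\mathcal C((1-\chi_1)p_t^0)-h\Phi_t|_m\lesssim h^2$.

What is left in \eqref{e:tel} is $\sum_j\ip{\mathcal C\mu_j}{g_{j+1}}$, where $\mu_j:=(1-\chi_1)(\bar p^0_j-p^0_{t_j})$. By \eqref{e:GL}, $|\mu_j|\lesssim h\omega$ with $\omega:=\varpi^{2m+2}$. Let $\Var\phi:=Q(\phi^2)-(Q\phi)^2$. Then
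\[
\ip{\mathcal C\mu_j}{g_{j+1}}=\int\mu_j\,\big[\chi Qg_{j+1}-Q(\chi g_{j+1})\big].
\]
The square bracket is $(\chi-Q\chi)Qg_{j+1}$ minus the one-step covariance of $\chi$ and $g_{j+1}$. It is therefore $O(h\varpi^{-m}+\eps\sqrt{\Var g_{j+1}})$. Since $Q^*\omega\le(1+Ch)\omega$ and $|g_j|\le|Qg_{j+1}|$,
\[
\int\omega\Var g_{j+1}\le(1+Ch)\int\omega g_{j+1}^2-\int\omega g_j^2 .
\]
The sum of these terms over $j$ is $O(1)$. By the Cauchy--Schwarz inequality,
\[
\sum_j|\ip{\mathcal C\mu_j}{g_{j+1}}|\lesssim Nh^2+h\eps\sqrt N\lesssim h .
\]
Thus \eqref{e:tel} is $O(h)$. Finally,
\[
\bar p_n-p_{t_n}=(\bar q_n-\hat q_{t_n})+(\hat q_{t_n}-q_{t_n})+\chi(\bar p^0_n-p^0_{t_n}).
\]
Paired with $g$, the second term is $O(h)$ by \eqref{e:ritz}, and the third is $O(h/\sqrt{t_n})$ by \eqref{e:GL}.
\end{proof}

\begin{remark}\label{r:exact}
The theorem also holds when \eqref{e:euler} is replaced by the diffusion itself, observed at the times $t_n$. Its transition kernel is regular for the same reason as $S$, and \eqref{e:GL} is then trivial.
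\end{remark}

\begin{corollary}\label{c:cons}
Suppose that Assumptions \ref{a:coef} and \ref{a:dom} hold.
\begin{enumerate}
\item Kill the Euler scheme, or the diffusion itself, at the first grid point outside $D$. Its law at time $T$ is within $C/N$, in total variation, of the law of the diffusion killed continuously on leaving $\{\rho>-c_0\sqrt h\}$.
\item If $G$ is smooth on $[0,T]\times\R^d$ and bounded together with its derivatives, then
\[
\big|\E G(\bar\zeta\wedge T,\bar X_{\bar\zeta\wedge T})-\E G(\zeta\wedge T,X_{\zeta\wedge T})\big|\le C/N .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(1) For small $h$, the function $\rho+c_0\eps$ satisfies Assumption \ref{a:dom} with $2K$ in place of $K$. Apply Theorem \ref{t:main} and Remark \ref{r:exact} to it.

(2) Let $\Psi:=(\partial_t+L)G$. By Dynkin's formula and \eqref{e:cons}, the difference of expectations is\[
h\sum_{n<N}\ip{\bar p_n}{\Psi_{t_n}}-\int_0^T\ip{p_t}{\Psi_t}\,dt+O(h).
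\]
Theorem \ref{t:main} allows us to replace $\bar p_n$ by $p_{t_n}$ at a cost $O(h)$. By Dynkin's formula again, $t\mapsto\ip{p_t}{\Psi_t}$ is a Lipschitz function minus $\E[\Psi(\zeta,X_\zeta)\chf_{[\zeta\le t]}]$. It therefore has bounded variation, and its Riemann sum has error $O(h)$.
\end{proof}

Part (1) is the continuity correction of \cite{BGK} for discretely monitored options, now for several assets and barriers and with remainder $O(1/N)$.

\section{Sharpness}\label{s:sharp}
The rate in Theorem \ref{t:main} cannot be improved, even for Brownian motion in a cube. The scheme puts no mass on $D\setminus D_h$. The density $p_T$ is comparable to the distance from the boundary near the middle of a face, so it gives this strip a mass of order $h$.

The substantial hypothesis on the domain is the semiconcavity in Assumption \ref{a:dom}(1), which excludes re-entrant corners. It cannot be dropped. Let $X$ be a planar Brownian motion, and let $D=\{\ell_1>0\}\cup\{\ell_2>0\}$ be a wedge of angle $\theta\in(\pi,2\pi)$, where $\ell_1,\ell_2$ are linear with unit gradients. There are two natural choices of $\rho$: the function $\rho_1=\max(\ell_1,\ell_2)$ and the signed distance $\rho_2$ to $\partial D$. After truncation, both satisfy every part of Assumption \ref{a:dom} except semiconcavity.

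\begin{proposition}
There is $c>0$ such that, for every large $N$, at least one of the two shifted schemes approximates $\mathbb P(\zeta>T)$ with an error of at least $cN^{-\pi/\theta}$.
\end{proposition}
\begin{proof}
The set $U_h:=\{\rho_1>c_0\eps\}$ is the translate $D+\eps y_0$ of the wedge, for some $y_0$ on the bisector with $|y_0|>c_0$. It is contained in $V_h:=\{\rho_2>c_0\eps\}$. There are fixed closed discs $B_0$ and $B_1$ with $\eps B_0\subset V_h\setminus U_h$ and $\eps B_1\subset U_h$.

For $T/4\le t_n\le T/2$, let $E_n$ be the event that $X$ stays in $U_h$ during $[0,t_{n-1}]$ and during $[t_{n+1},T]$, with $X_{t_{n\pm1}}\in\eps B_1$ and $X_{t_n}\in\eps B_0$. These events are disjoint. On each of them the first scheme is killed and the second survives.

We use the classical Bessel series for the heat kernel of a wedge. Let $t$ range over a compact subset of $(0,\infty)$, let $y$ range over a compact subset of the wedge, and let $y'$ tend to the vertex within a closed subcone. Then the kernel at $(t,y,y')$ is at least a constant times the distance from $y'$ to the vertex raised to the power $\pi/\theta$. The first part of $E_n$ thus has probability $\gtrsim\eps^{2+\pi/\theta}$. The two middle steps have probability $\gtrsim1$, and the last part has probability $\gtrsim\eps^{\pi/\theta}$. Summing over $n$, the two survival probabilities differ by at least a constant times $N\eps^{2+2\pi/\theta}=Th^{\pi/\theta}$.
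\end{proof}

\section{Conclusion}\label{s:concl}
The rate $1/N$ of the Euler scheme without killing is restored by a boundary shift in any dimension, for measurable payoffs, and on convex domains with no smoothness at all. The algorithm differs from the standard one only in its killing test. The proof needs no boundary expansion of the value function, because the error is controlled by the total curvature of the boundary and by a product of two $H^2$ norms.

Our coefficients are smooth, uniformly elliptic and independent of time, and we have not tracked the dependence of the constant on $d$. At a re-entrant corner, Section \ref{s:sharp} shows that the shape of the shifted domain near the vertex affects the result at order $N^{-\pi/\theta}$. Whether a suitable shape restores order one there is left open.

\appendix
\section{Proof of Theorem \ref{t:reg}}
We use the following theorem of Kadlec and Grisvard \cite[Sections 3.1.3 and 3.2.1]{Gr}. Let $U$ be bounded, open and convex, and let $\tilde a$ be symmetric, Lipschitz and uniformly elliptic. If $\phi\in H_0^1(U)$ and $\dv(\tilde a\nabla\phi)\in L^2(U)$, then
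\[
\|\phi\|_{H^2(U)}\le C\|\dv(\tilde a\nabla\phi)\|_{L^2(U)},
\]
where $C$ depends on $U$ only through its diameter.

\emph{Step 1: Lipschitz bounds.} For large $\lambda$ the function $\varpi$ is a supersolution, so $|u|\lesssim\varpi$. Let $z\in\partial D$ and let $\nu$ be a supergradient of $\rho$ at $z$. Then $|\nu|\ge1/K$ by Assumption \ref{a:dom}(2), and
\[
\rho(y)\le\nu\cdot(y-z)+K|y-z|^2 .
\]
Hence $D$ has an exterior ball of radius $1/(2K^2)$ at $z$. The usual barrier gives $|u|\lesssim\varpi\min(1,\operatorname{dist}(\cdot,\partial D))$. By Assumption \ref{a:dom}(2), this minimum is $O(\rho)$ on $D$, so $|v|\lesssim\varpi$. Interior gradient estimates then give $|\nabla u|\lesssim\varpi$.

\emph{Step 2: second derivatives.} Near $z\in\partial D$, choose coordinates $y=(\tilde y,y_d)$ centred at $z$ whose last axis is the vector $e$ of Assumption \ref{a:dom}(2). In a ball of fixed radius, $D=\{y_d>G(\tilde y)\}$ with $G$ Lipschitz. At the midpoint of two points $y,y'$ of the graph, semiconcavity gives $\rho\ge-K|y-y'|^2/4$. Since $\partial_e\rho\ge1/K$, it follows that $G+C|\tilde y|^2$ is convex for some $C=C(K)$.

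The shear $y\mapsto(\tilde y,y_d+C|\tilde y|^2)$ therefore maps $D$ locally onto a convex set. It is smooth and has Jacobian one. We apply the theorem above, on the intersection of this convex set with a small ball, to $u$ times a cut-off. Together with interior regularity this gives
\[
\|u\|_{H^2(D\cap B(y,1))}\lesssim\varpi(y),\qquad y\in\R^d.
\]
The Hessian of $u$ on $\R^d$ is the sum of its Hessian in $D$ and a jump term on $\partial D$. The jump term has density $O(\varpi)$ with respect to surface measure. Both parts have mass $O(1)$.

\emph{Step 3: increments of $v$.} It is enough to show, for $s\ge\eps$ and $|\xi|\le s$, that
\begin{equation}\label{e:app}
\int\chf_{[0<\rho(y)<s,\ y+\xi\in D]}\,|v(y+\xi)-v(y)|^2\,dy\lesssim s^2 .
\end{equation}
Indeed, \eqref{e:dv} follows by taking $s=j\eps+|\xi|$, summing over $j$ with weights $e^{-cj}$, and integrating against $\Gamma(\xi)\,d\xi$. For $s$ bounded below, \eqref{e:app} holds because $\|v\|_2\lesssim1$.

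For small $s$ we work in one of the balls $B$ of Step 2, centred at $z$. Extend $u$ locally from the Lipschitz domain $D$ to a function $\tilde u$ with $H^2$ norm $O(\varpi(z))$. On $D\cap B$ put $\kappa:=\partial_eu/\partial_e\rho$, so that $|\kappa|\lesssim\varpi(z)$.

If $0<\rho(y)\lesssim s$, the ray $y-te$ leaves $D$ at some $t_0\le K\rho(y)$. Both $u$ and $\rho$ vanish there, so
\begin{multline*}
v(y)-\kappa(y)=\frac1{\rho(y)}\int_0^{t_0}\Big\{\big[\partial_eu(y-te)-\partial_eu(y)\big]\\
-\kappa(y)\big[\partial_e\rho(y-te)-\partial_e\rho(y)\big]\Big\}dt .
\end{multline*}
The first square bracket is bounded by $\int_0^{Cs}|\partial_e^2\tilde u(y-te)|\,dt$, whose $L^2$ norm in $y$ is $O(s\varpi(z))$. The second is bounded by a constant, and also by the variation of $\partial_e\rho$ along a segment of length $Cs$. The integral of this variation over the layer is at most
\[
Cs\,|\nabla^2\rho|\big(B'\cap\{|\rho|<C's\}\big)\lesssim s^2
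\]
by Lemma \ref{l:geom}(1), where $B'$ is a slightly larger ball. A bounded function with $L^1$ norm $O(s^2)$ has $L^2$ norm $O(s)$. Hence $v-\kappa$ has norm $O(s\varpi(z))$ in $L^2(B\cap\{0<\rho\lesssim s\})$.

Finally, when $y$ and $y+\xi$ lie in $D$,
\[
|\kappa(y+\xi)-\kappa(y)|\lesssim|\partial_e\tilde u(y+\xi)-\partial_e\tilde u(y)|+\varpi(z)\,|\partial_e\rho(y+\xi)-\partial_e\rho(y)| .
\]
The same two estimates, now along the direction of $\xi$, show that the right side has $L^2$ norm $O(s\varpi(z))$ on the layer. Summing the squares over a cover of $\partial D$ with bounded overlap proves \eqref{e:app}. \qed

\end{document}
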